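\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{A short proof of the Haj\'os Conjecture for degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar proved that the degree sequence of any $k$-chromatic
graph has a realization containing a subdivision of $K_k$, in which no edge is
subdivided more than once and the subdivided edges form vertex-disjoint stars.
We give a short proof of this theorem that assumes only Hall's theorem on
matchings. Its main step shows that a graph of minimum degree at least $k-1$ can
be modified, without changing any degree, so that either its $k$ vertices of
largest degree or all the remaining vertices form a clique. The two sharp bounds
of Dvo\v{r}\'ak and Mohar relating the chromatic number and the clique number of
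a degree sequence follow as well.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. A \DEF{realization} of a degree
sequence $D$ is a graph whose vertex degrees are the terms of $D$, and $D$ is
\DEF{graphic} if it has one. We write $\Delta(D)$ for the largest term of $D$
and $\chi(D)$ for the largest chromatic number of a realization. Further,
$\omega(D)$, $h(D)$ and $H(D)$ stand for the largest $r$ such that some
realization contains $K_r$ as a subgraph, as a subdivision and as a minor,
respectively. A \DEF{star subdivision} of $K_r$ arises by subdividing, exactly
once, every edge in a possibly empty family of vertex-disjoint stars of $K_r$.
If $h_1(D)$ is the corresponding parameter for star subdivisions, then
$$
   \omega(D)\le h_1(D)\le h(D)\le H(D).
$$

Robertson conjectured that $\chi(D)\le H(D)$, as a relaxation of the Hadwiger
Conjecture, and Robertson and Song \cite{RS} verified this for near regular
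sequences. The inequality $\chi(D)\le h(D)$ is the analogous relaxation of the
Haj\'os Conjecture. For graphs, the Haj\'os Conjecture was refuted by Catlin
\cite{Cat}, and a counterexample to the Hadwiger Conjecture has recently been
announced \cite{OA}. For degree sequences, Dvo\v{r}\'ak and Mohar \cite{DM}
established both by proving that
\begin{equation}
\label{eq:main}
   \chi(D)\le h_1(D)
\end{equation}
for every graphic sequence $D$.

Their proof uses A.~R. Rao's characterization of the sequences with
$\omega(D)\ge k$, the Erd\H{o}s--Gallai theorem, a theorem of Yin and Li
\cite{YL}, and the Edmonds--Gallai structure theorem. These lead to a family of
exceptional sequences, whose realizations are then assembled from cliques, trees
and bipartite graphs with prescribed degrees. Chen and Ota \cite{CO} later gave
a short proof of Robertson's inequality. To our knowledge it does not cover
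(\ref{eq:main}), although we have not been able to consult its full text.

The purpose of this note is a short proof of (\ref{eq:main}) in full
(Theorem~\ref{thm-hajos}). It uses none of the four theorems just listed, and its
only prerequisite is Hall's theorem. The new ingredient is
Lemma~\ref{lemma-two}, which turns either the vertices of largest degree or the
remaining vertices into a clique. Two applications of it give the desired clique,
or else two disjoint cliques that cover all vertices but one. In the latter case,
repeating a single exchange of two edges produces the subdivision
(Lemma~\ref{lemma-star}). Along the way we recover the other two bounds of
\cite{DM} (Theorem~\ref{thm-cliques}).

Two ideas are retained from \cite{DM}. One is to treat the factors of a join
separately. The other is to look, in each factor, for a clique that is linked to
one further vertex through a matching. The decomposition into factors comes from
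a classical theorem of Gallai \cite{Ga}, whose proof is included.

\section{Preliminary results}

Two graphs on the same vertex set are \DEF{equivalent} if every vertex has the
same degree in both. Replacing an induced subgraph of $G$ by an equivalent graph
yields a graph equivalent to $G$.

Edge exchanges that preserve degrees are a standard tool, going back to Havel
\cite{Hav} and Hakimi \cite{Hak}. Bessy and Rautenbach \cite{BR}, for instance,
use them to complete a clique on the vertices of largest degree in an $n$-vertex
graph whose degrees are positive and at most about $\sqrt n$. The next lemma
needs no upper bound on the degrees.

\begin{lemma}
\label{lemma-two}
Let $v_1,\dots,v_n$ be the vertices of a graph $G$ in order of non-increasing
degree, and let $B=\{v_1,\dots,v_k\}$ and $C=\{v_{k+1},\dots,v_n\}$. If
$\delta(G)\ge k-1$, then $G$ is equivalent to a graph that contains all edges of
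$G[B]$ and in which $B$ or $C$ is a clique.
\end{lemma}

\begin{proof}
Suppose that neither $B$ nor $C$ is a clique. It suffices to find an equivalent
graph that has all edges of $G[B]$ and one more edge inside $B$, since this step
can be repeated. Throughout, $d$ denotes the degree in the original graph $G$,
whereas adjacency refers to the current graph.

Let $x,y\in B$ be distinct and non-adjacent, and let $p$ be the first vertex of
$C$ that has an earlier non-neighbor $q$ in $C$. Add the edges $xy$ and $pq$.
Call a vertex $v$ \DEF{heavy} if its current degree is $d(v)+1$. There are now
two heavy vertices in $B$ and two in $C$, and
\begin{equation}
\label{eq:inv}
  \mbox{the vertices of $C$ preceding any heavy vertex form a clique.}
\end{equation}
We show how to lower by one the degrees of one heavy vertex in $B$ and one in
$C$, while preserving (\ref{eq:inv}), all other degrees, and the graph induced
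on $B$. Doing this twice completes the proof.

Let $b\in B$ be heavy and let $u$ be the last heavy vertex of $C$. For each
$a\in B$ and $w\in C$, draw an arc from $a$ to $w$ if they are adjacent, and from
$w$ to $a$ if they are not. Let $S\subseteq B$ and $T\subseteq C$ consist of the
vertices reachable from $b$ by directed paths. Thus all neighbors of $S$ in $C$
belong to $T$, and every vertex of $T$ is adjacent to all of $B\setminus S$. We
have $b\in S$, and $T\ne\emptyset$ because $b$ has at least $k$ neighbors. For
$w\in T$, to \DEF{flip to $w$} is to interchange edges and non-edges along a
directed path from $b$ to $w$. This lowers the degrees of $b$ and $w$ by one,
preserves the other degrees, and affects only pairs with one end in $S$ and the
other in $T$.

If $T$ contains a heavy vertex, we flip to it and are done. Assume that it does
not. Then $u\notin T$, so $u$ has no neighbor in $S$. If some $w\in T$ is
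non-adjacent to a neighbor $z\ne w$ of $u$, we flip to $w$ and then replace the
edge $uz$ by $wz$. This is possible because $u,w,z\notin S$, and it preserves
(\ref{eq:inv}) because $u$ was the last heavy vertex. Again we are done.

It remains to rule out the case that every $w\in T$ is adjacent to all neighbors
of $u$ other than $w$. In this case $w$ has at least $d(u)+1\ge k$ neighbors
outside $S$ (if $w$ is itself a neighbor of $u$, count $u$ in its place). As $w$
is not heavy, $d(w)>d(u)$, and so $w$ precedes $u$. By (\ref{eq:inv}), $T$ is a
clique. Put $s=|S|$ and $t=|T|$. Each $w\in T$ is adjacent to all of
$B\setminus S$ and $T\setminus\{w\}$, so it also has at least $(k-s)+(t-1)$
neighbors outside $S$. Write the number of edges between $S$ and $T$ as
$\rho st$, where $0\le\rho\le1$. The average of $d$ over $T$ is then at least
$$
   k-1+\max(0,t-s)+\rho s\ \ge\ k-1+\rho t.
$$
The average current degree over $S$ is at most $k-1+\rho t$, and the average of
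$d$ over $S$ is strictly smaller because $b$ is heavy. This is impossible, since
the vertices of $S$ precede those of $T$.
\end{proof}

A first consequence is the following special case of a theorem of Yin and
Li~\cite{YL}.

\begin{lemma}
\label{lemma-clique}
If $n\ge 2k$ in Lemma~\ref{lemma-two}, then $G$ is equivalent to a graph in
which $B$ is a clique.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-two}, we may assume that $C$ is a clique. In the complement
$\overline G$, the degree sum over $C$ then equals the number of edges between
$B$ and $C$. The degree sum over $B$ in $\overline G$ is no larger, by the
ordering and because $|B|\le|C|$. Hence $\overline G$ has no edge inside $B$.
\end{proof}

\section{Critical graphs and cliques}

A graph is \DEF{critical} if deleting any vertex lowers its chromatic number.
The \DEF{join} of vertex-disjoint graphs is their union together with all edges
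between different ones. Its chromatic number is the sum of theirs.

The next theorem is due to Gallai \cite{Ga}, and we claim no novelty for its
proof. The device of overlaying two colorings follows Stehl\'{\i}k \cite{St} and
parallels the usual proof of Gallai's lemma on factor-critical graphs; see also
Seb\H{o}~\cite{Se}.

\begin{theorem}[Gallai]
\label{thm-gallai}
A critical graph $G$ whose complement is connected has at least $2\chi(G)-1$
vertices.
\end{theorem}

\begin{proof}
By a coloring we mean a partition of $V(G)$ into $k=\chi(G)$ independent
classes. A vertex is \DEF{single} if it forms a class by itself. Any two single
vertices are adjacent, as otherwise their classes could be merged. It suffices to
find a coloring with at most one single vertex, so suppose there is none. Among
the colorings with the fewest single vertices, choose a coloring $P$ and two of
its single vertices $u,v$ whose distance in $\overline G$ is as small as
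possible. Let $w$ follow $u$ on a shortest path from $u$ to $v$ in $\overline G$.
By criticality, $w$ is single in some coloring $Q$.

Let $\Gamma$ be the graph on $V(G)$ in which two vertices are adjacent if they
share a class of $P$ or of $Q$, and let $X$ be its component containing $u$.
Taking the classes of $P$ inside $X$ and those of $Q$ outside $X$, or vice versa,
gives two partitions into independent sets. They have $2k$ classes in total,
hence $k$ each. If $w$ were outside $X$, then $u$ and $w$ would both be single in
the first partition, although they are non-adjacent in $G$. So $w$ lies in $X$.

Let $u=x_0,x_1,\dots,x_\ell=w$ be a shortest path in $\Gamma$. Its edges come
alternately from $Q$ and $P$, the first from $Q$ and the last from $P$. In
particular, it avoids $v$, which is single in $P$. Starting with $P$, for
$i=0,2,\dots,\ell-2$ in turn, move $x_{i+1}$ into the class $\{x_i\}$. Each move
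gives a coloring in which $x_i$ is no longer single. Since the number of single
vertices cannot decrease, the class that $x_{i+1}$ has left must become
$\{x_{i+2}\}$, and the process can continue. At the end, $w$ and $v$ are single
and the number of single vertices is unchanged. This contradicts the choice of
$P$, $u$ and $v$.
\end{proof}

\begin{lemma}
\label{lemma-join}
Every graph $G$ has an induced subgraph that is the join of graphs
$G_1,\dots,G_r$ whose chromatic numbers $k_1,\dots,k_r$ satisfy
$$
  k_1+\dots+k_r=\chi(G),\qquad \delta(G_i)\ge k_i-1,\qquad |V(G_i)|\ge 2k_i-1.
$$
\end{lemma}

\begin{proof}
Take a minimal induced subgraph with chromatic number $\chi(G)$. The vertex sets
of the components of its complement induce graphs $G_1,\dots,G_r$ of which it is
the join. By minimality each $G_i$ is critical. Hence $\delta(G_i)\ge k_i-1$,
and Theorem~\ref{thm-gallai} applies to $G_i$.
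\end{proof}

The two bounds of \cite{DM} involving $\omega(D)$ can now be derived together.
They are not needed in Section~\ref{sect:hajos}.

\begin{theorem}[Dvo\v{r}\'ak and Mohar]
\label{thm-cliques}
Every graphic sequence $D$ satisfies
$$
  \chi(D)\le\tfrac65\,\omega(D)+\tfrac35
  \qquad\mbox{and}\qquad
  \chi(D)\le\tfrac45\,\omega(D)+\tfrac15\Delta(D)+1.
$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma-join} to a realization with chromatic number $k=\chi(D)$.
Call $G_i$ \DEF{tight} if $k_i\ge3$ and $|V(G_i)|=2k_i-1$. A factor that is not
tight is equivalent to a graph containing $K_{k_i}$, trivially if $k_i\le2$ and
by Lemma~\ref{lemma-clique} otherwise. Let $c$ be the number of tight factors and
$k'$ the sum of their chromatic numbers. If $c>0$, their join has $2k'-c$
vertices and minimum degree at least $k'-1$. By Lemma~\ref{lemma-clique}, it is
equivalent to a graph with a clique of order $k'-\lceil c/2\rceil$. Combining
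these cliques gives
$$
   \omega(D)\ge k-\tfrac12(c+1),
$$
also when $c=0$. Clearly $k\ge3c$. A tight factor has at least $k_i+2$ vertices,
so every vertex of the join of $G_1,\dots,G_r$ has degree at least $k-1+2(c-1)$.
Therefore $6\omega(D)\ge5k-3$ and $4\omega(D)+\Delta(D)\ge5k-5$.
\end{proof}

\section{The Haj\'os Conjecture for degree sequences}
\label{sect:hajos}

Within one factor of the join, a single subdivided star is enough, and only the
order and the minimum degree of the factor matter.

\begin{lemma}
\label{lemma-star}
Let $G$ be a graph with at least $2m+1$ vertices and with $\delta(G)\ge m$. Then
$G$ is equivalent to a graph containing a star subdivision of $K_{m+1}$ in which
at most one star is subdivided.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Order the vertices by non-increasing degree $d$. Let
$A$ consist of the first $m$ vertices, let $v$ be the next one, and let $C$ be
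the set of the remaining ones, so that $|C|\ge m$. By Lemma~\ref{lemma-clique}
with $k=m$, we may assume that $A$ is a clique. By Lemma~\ref{lemma-two} with
$k=m+1$, we may assume in addition that $A\cup\{v\}$ or $C$ is a clique. In the
former case we are done, so let both $A$ and $C$ be cliques.

Put $j=d(v)-m+1\ge1$. Each vertex of $A\setminus N(v)$ has at least $j$
neighbors in $C$, and each vertex of $C$ has at most $j$ neighbors in $A$. Thus
every set $X\subseteq A\setminus N(v)$ has at least $|X|$ neighbors in $C$. By
Hall's theorem, $A\setminus N(v)$ can be matched into $C$. So we have a matching
$M$ between $A$ and $C$ such that
\begin{itemize}
\item[(a)] $A$ is a clique, and the vertices of $A$ covered by $M$ are exactly
those not adjacent to $v$;
\item[(b)] each vertex of $C$ not covered by $M$ is adjacent to all other
vertices of $C$.
\end{itemize}
Among all graphs equivalent to $G$ and all their matchings between $A$ and $C$
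satisfying (a) and (b), choose a pair with $|M|$ maximum.

Suppose that a covered vertex $w\in C$ is not adjacent to $v$. By (a), $v$ has
$m-|M|$ neighbors in $A$, hence at least $|M|$ in $C$. At most $|M|-1$ of these
are covered, so $v$ has an uncovered neighbor $u\in C$. By (b), $u$ is adjacent
to $w$. Since $v$ is not adjacent to $w$ and $d(v)\ge d(u)$, some neighbor
$a\ne u$ of $v$ is not adjacent to $u$. By (b) we have $a\in A$, and by (a) it is
uncovered. Replace the edges $va$ and $uw$ by $vw$ and $ua$, and add $ua$ to $M$.
This preserves all degrees as well as (a) and (b), contrary to the maximality of
$|M|$.

Hence $v$ is adjacent to every covered vertex of $C$. The clique $A$, the edges
from $v$ to $A$, and the paths $awv$ for $aw\in M$ (with $a\in A$ and $w\in C$)
form the required subdivision.
\end{proof}

\begin{theorem}[Dvo\v{r}\'ak and Mohar]
\label{thm-hajos}
Every graphic sequence $D$ satisfies $\chi(D)\le h_1(D)$.
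\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma-join} to a realization with chromatic number $\chi(D)$.
By Lemma~\ref{lemma-star} with $m=k_i-1$, each $G_i$ can be replaced by an
equivalent graph containing a star subdivision of $K_{k_i}$. The result is again
a realization of $D$, and all edges between different factors are still present.
The $r$ subdivisions, together with the edges between branch vertices in
different factors, form a star subdivision of the complete graph of order
$k_1+\dots+k_r=\chi(D)$.
\end{proof}

\end{document}
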